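\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OG}{\mathrm O}
\newcommand{\tO}{\widetilde{\mathrm O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\spe}{\operatorname{sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Lefschetz theorem for automorphism groups]{A Lefschetz theorem for automorphism groups of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $K3$ surface of Picard number $\rho\ge 6$ that contains a smooth rational curve. We prove that, for every deformation of $X$ with Picard number $\rho-1$ and large discriminant, the automorphism group of the generic fiber specializes onto a subgroup of bounded index in $\Aut(X)$. This never happens when $X$ has no smooth rational curve. Iterating, we lower the Picard number to $5$. As an application, the full automorphism group of the supersingular $K3$ surface in characteristic $5$ with Artin invariant $1$ is obtained by reduction from one singular $K3$ surface.
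\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective $K3$ surface over an algebraically closed field $k$ of characteristic $\ne2$, with N\'eron--Severi lattice $S_X$ and Picard number $\rho(X)$. Up to finite groups, $\Aut(X)$ is the quotient of $\OG(S_X)$ by the group generated by the reflections in smooth rational curves. The method of Borcherds~\cite{Bo} studies this quotient by embedding $S_X$ into a larger lattice. Katsura, Kondo and Shimada~\cite{KKS} applied it to the supersingular $K3$ surface in characteristic $5$ with Artin invariant $1$. They found large finite subgroups, and also thousands of inequivalent chambers. In this paper we go in the opposite direction, and show that $\Aut(X)$ is controlled by \emph{smaller} lattices.

Let $\mathcal X$ be a smooth projective scheme with special fiber $X$ over a complete discrete valuation ring of characteristic $0$ with residue field $k$. We call its geometric generic fiber $Y$ a \emph{generization} of $X$ if $S_Y$ is primitive in $S_X$. (This is automatic when $k$ has characteristic $0$.) An automorphism of $Y$ need not extend to $\mathcal X$. But $X$ is not ruled, and so, by Matsusaka and Mumford~\cite{MM}, it induces a birational self-map of $X$, which is an automorphism. Thus we have the \emph{specialization homomorphism}
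$$
\spe\colon \Aut(Y)\to\Aut(X).
$$
We denote by $\Aut^{\pm}(X)$ the group of automorphisms that multiply a non-zero regular $2$-form by $\pm1$.

If $\rho(Y)<\rho(X)$, then the stabilizer of $S_Y$ has infinite index in $\OG(S_X)$ as soon as $\rho(X)\ge3$. One might therefore expect the image of $\spe$ to be small. Our main result says that a single smooth rational curve reverses this.

\begin{theorem}\label{thm:main}
Suppose that $\rho(X)\ge6$.
\begin{itemize}
\item[(1)] If $X$ contains a smooth rational curve, then there exists a constant $c$ with the following property. For every generization $Y$ with $\rho(Y)=\rho(X)-1$ and $|\disc S_Y|>c$, the image of $\spe$ has index at most $c$ in $\Aut(X)$.
\item[(2)] If $k=\C$ and $\rho(X)\ge15$, then $c$ can be chosen so that all these images contain $\Aut^{\pm}(X)$.
\item[(3)] If $X$ contains no smooth rational curve, then the image of $\spe$ has infinite index for every generization $Y$ with $\rho(Y)<\rho(X)$.
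\end{itemize}
\end{theorem}

The positive cone of $Y$ in (1) is a hyperplane section of that of $X$, and large discriminant plays the role of ampleness in the Lefschetz theorem on fundamental groups. As in that theorem, we can cut repeatedly.

\begin{theorem}\label{thm:five}
Let $X$ be a complex projective $K3$ surface.
\begin{itemize}
\item[(1)] If $\rho(X)\ge 6$ and $X$ contains a smooth rational curve, then $X$ has a generization of Picard number $5$ for which the image of $\spe$ has finite index.
\item[(2)] If $\rho(X)\ge15$, then $X$ has a generization of Picard number $28-\rho(X)$ for which the image of $\spe$ contains $\Aut^{\pm}(X)$.
\end{itemize}
\end{theorem}

For example, all symplectic automorphisms of the complex Fermat quartic surface come from one $K3$ surface of Picard number $8$. For the surface studied in~\cite{KKS}, we can capture the non-symplectic automorphisms as well.

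\begin{theorem}\label{thm:super}
Let $X$ be the supersingular $K3$ surface with Artin invariant $1$ in odd characteristic $p$. There exists a generization $Y$ of Picard number $20$ such that $\spe\colon\Aut(Y)\to\Aut(X)$ is surjective if and only if $p=3$ or $p=5$.
\end{theorem}

Lieblich and Maulik~\cite{LMau} used specialization in the case $S_Y=S_X$, where the image has finite index. Oguiso~\cite{Oguiso} observed that an infinite automorphism group can become finite at a special member of a family, and Matsumoto~\cite{Mat} studied automorphisms that extend to no smooth model. Esnault and Oguiso~\cite{EO} found an automorphism of the surface in Theorem~\ref{thm:super}, for $p=3$, that is not the restriction of an automorphism of any projective lift. Theorem~\ref{thm:super} shows that this obstruction disappears when flops are allowed.

Our use of strong approximation follows Kneser~\cite{Kn}, who proved generation by reflections for lattices of real Witt index at least $2$. His theorem is false for hyperbolic lattices. What survives is a statement about two vectors whose hyperplanes meet, and we use the equidistribution of hyperplanes to produce enough such pairs. Lefschetz properties for the cohomology of arithmetic hyperbolic manifolds are proved in Bergeron and Clozel~\cite{BC}.

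Our constants are not effective, and we do not obtain explicit generators. We do not know whether the number $5$ in Theorem~\ref{thm:five} can be replaced by $4$ or $3$. It cannot be replaced by $2$, because $\Aut(Y)$ is virtually cyclic when $\rho(Y)\le2$.

The paper is organized as follows. Section~\ref{sec:lattices} fixes the notation on lattices and proves a local lemma. Section~\ref{sec:approx} recalls the approximation theorems that we need. In Section~\ref{sec:hyp} we prove the Lefschetz theorem for hyperbolic lattices. Theorems~\ref{thm:main} and~\ref{thm:five} are deduced in Section~\ref{sec:proof}, and Theorem~\ref{thm:super} in Section~\ref{sec:super}.

\section{Lattices}\label{sec:lattices}

All lattices are even and non-degenerate. A lattice $L$ is \emph{hyperbolic} if its signature is $(1,\rank L-1)$. We write $L^\vee$ for its dual, $A_L=L^\vee/L$ for its discriminant group, and $L_\ell=L\otimes\Z_\ell$ for a prime $\ell$. The lattice $L(m)$ is $L$ with the form multiplied by $m$, and $U$ is the unimodular hyperbolic plane.

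A \emph{root} of $L$ or of $L_\ell$ is a vector $r$ with $r^2=-2$. It defines the reflection $\sigma_r(x)=x+\ip{x}{r}r$. Let $W(L)$ be the group generated by the reflections in the roots of $L$. It is a normal subgroup of $\OG(L)$, and is contained in
$$
\tO(L)=\{\,g\in\OG(L)\mid (g-1)L^\vee\subset L\,\}.
$$
Elements of $\tO(L)$ are allowed to interchange the two positive cones. If $M$ is a primitive sublattice of $L$, the projection $L^\vee\to M^\vee$ is surjective. It follows that extension by the identity identifies $\tO(M)$ with the pointwise stabilizer of $M^\perp$ in $\tO(L)$. In particular, $W(L)\tO(M)$ is a subgroup of $\tO(L)$.

Let $L$ be hyperbolic. Its primitive hyperbolic sublattices of corank $1$ are the lattices $M=u^\perp$, where $u$ is a primitive vector of $L^\vee$ with $u^2<0$. We have $M^\vee\cong L^\vee/\Z u$ and $L/M\cong\Z$. Hence $\disc M=u^2\disc L$, and there is an exact sequence
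\begin{equation}\label{eq:A}
\Z\to A_M\to A_L/\langle u\rangle\to0 .
\end{equation}

Suppose that $\rank L\ge6$. We say that a prime $\ell$ is \emph{good} for $L$ if $L_\ell$ contains $U_\ell^{\oplus3}$, or if $\ell$ is odd and $L_\ell$ is unimodular. In both cases $L_\ell$ contains $U_\ell^{\oplus2}$. Almost all primes are good. If $A_L$ is generated by $\rank L-7$ elements, then all primes are good, because each $L_\ell$ has a unimodular summand of rank $\ge7$.

We use the following remark. Any vector $v$ of $U_\ell^{\oplus n}$ lies in a copy of $U_\ell$ whose complement is $U_\ell^{\oplus(n-1)}$. Indeed, we may assume that $v$ is primitive, and then that $v=e_1+\sum b_if_i$ in a standard basis $e_i,f_i$. We take the span of $v$ and $f_1$.

\begin{lemma}\label{lem:local}
Let $\ell$ be good for $L$. Let $a,b\in L_\ell^\vee$ and $x\in L_\ell$ satisfy $\ip xa=1$. Then there exist a root $s\in L_\ell$ and a vector $z\in L_\ell$ such that
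$$
\ip sa=1,\quad \ip sb=\ip xb,\quad \ip za=\ip zb=0,\quad \ip zs\in\Z_\ell^\times .
$$
\end{lemma}

\begin{proof}
Suppose that some copy of $U_\ell$ in $L_\ell$, with standard basis $e,f$, is orthogonal to $a$ and $b$. Let $x'$ be the component of $x$ orthogonal to this copy. Then we take $s=x'+e-(1+x'^2/2)f$ and $z=f$. By the remark above, applied twice, this settles the case where $L_\ell\supset U_\ell^{\oplus3}$.

Let $\ell$ be odd and $L_\ell$ unimodular. Choose a primitive submodule $K$ of rank $2$ containing $a$ and $b$, and let $\bar K$ be its reduction modulo $\ell$. The reduction of $K^\perp$ is $\bar K^\perp$, which has dimension $\ge4$ and radical $\bar K\cap\bar K^\perp$. If the radical has dimension $\le1$, then $K^\perp$ has a unimodular summand of rank $\ge3$, and hence contains $U_\ell$. Otherwise $\bar K\subset\bar K^\perp$, and there exists $z\in K^\perp$ with $z\equiv a \bmod \ell$. Then $z^2\equiv0$ and $\ip zx\equiv1$. By Hensel's lemma, $s=x+tz$ is a root for some $t\in\Z_\ell$, and we have $\ip zs\equiv1$.
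\end{proof}

\section{Approximation theorems}\label{sec:approx}

In this section and the next, $L$ is a hyperbolic lattice of rank $\ge6$.

\begin{proposition}\label{prop:strong}
Let $V\subset L\otimes\Q$ be a negative definite subspace of dimension $0$, $1$ or $2$. Let $x\in L$ be a vector whose projection $x_V$ to $V$ satisfies $x_V^2\ne-2$. Suppose that, for every prime $\ell$, we are given a root $r_\ell\in L_\ell$ with projection $x_V$. Then $L$ has a root with projection $x_V$, and it can be taken arbitrarily close to $r_\ell$ at finitely many given primes.
\end{proposition}

\begin{proof}
We have to represent the non-zero number $-2-x_V^2$ by the coset $x-x_V+(L\cap V^\perp)$ in the indefinite space $V^\perp$ of dimension $\ge4$. This is the strong approximation theorem of Eichler and Kneser; see~\cite[Chapter~9, Theorem~1.5]{Ca}.
\end{proof}

We put $\Omega=\{x\in L\otimes\R\mid x^2=-1\}$. For $u$ with $u^2<0$, let $[u]\in\Omega$ be its positive multiple of norm $-1$.

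\begin{proposition}\label{prop:dense}
Let $\Lambda$ be a subgroup of finite index in $\OG(L)$.
\begin{itemize}
\item[(1)] Almost every point of $\Omega$ has a dense $\Lambda$-orbit.
\item[(2)] Let $u_j\in L^\vee$ be primitive vectors with $u_j^2\to-\infty$. Then every non-empty open subset of $\Omega$ meets $\Lambda[u_j]$ for all large $j$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $\Omega=G/H$, where $G=\mathrm{SO}(1,n)^\circ$, $H=\mathrm{SO}(1,n-1)^\circ$ and $n=\rank L-1$. We may assume that $\Lambda\subset G$. Since $H$ is not compact, (1) follows from Moore's ergodicity theorem~\cite{Mo}.

The orbit $\Lambda[u_j]$ corresponds to an $H$-orbit of finite volume in $\Lambda\backslash G$, and vectors of different norms give different orbits. The group $H$ is generated by unipotent elements, is a maximal connected subgroup, and lies in no proper parabolic subgroup. Hence any sequence of distinct $H$-orbits of finite volume is equidistributed in $\Lambda\backslash G$, by Mozes and Shah~\cite{MS} (see also Eskin and Oh~\cite{EsOh}). This gives (2).
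\end{proof}

The next result of J\"ochner and Kitaoka~\cite{JK} is used only in Section~\ref{sec:super}.

\begin{proposition}\label{prop:JK}
Let $P$ be a negative definite lattice of rank $\ge7$, and $S$ a finite set of primes. Let $B$ be a negative definite lattice of rank $2$, with embeddings $\iota_\ell\colon B_\ell\to P_\ell$ for all $\ell$. If the minimum of $|x^2|$ on $B\setminus\{0\}$ exceeds a constant depending only on $P$ and $S$, then there exists an embedding $\iota\colon B\to P$ with $\iota\equiv\iota_\ell\bmod \ell P_\ell$ for all $\ell\in S$.
\end{proposition}

\section{Hyperplane sections of a hyperbolic lattice}\label{sec:hyp}

\begin{theorem}\label{thm:lattice}
Suppose that $L$ has a root. Then there exists a constant $c$ such that
$$
[\,\tO(L):W(L)\tO(M)\,]\le c
$$
for every primitive hyperbolic sublattice $M$ of corank $1$ with $|\disc M|>c$. If all primes are good for $L$, then $c$ can be chosen so that all these indices are $1$.
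\end{theorem}

If all primes are good, then $L$ has a root by Proposition~\ref{prop:strong}. Note also that, for $M=u^\perp$, an element $\gamma\in\tO(L)$ belongs to $W(L)\tO(M)$ if and only if $\gamma u\in W(L)u$.

\subsection{Three reflections}
For $u,y\in L^\vee$ and $t\in\Z$, we consider the following equations in $r$ and $s$:
\begin{align}
r^2&=-2, & \ip ru&=1, & \ip ry&=t, \label{eq:r}\\
s^2&=-2, & \ip s{u+r}&=1, & \ip sy&=1+y^2-\ip uy-t. \label{eq:s}
\end{align}
Suppose that $u^2=y^2$, that $y-u\in L$, and that $r,s\in L$ is a solution. Then $\sigma_s\sigma_r(u)=u+r+s$. This vector has norm $y^2$, and its product with $y$ is $y^2+1$. Hence $s'=u+r+s-y$ is a root of $L$ with $\ip{s'}y=1$. Therefore
\begin{equation}\label{eq:three}
\sigma_s\sigma_r(u)=\sigma_{s'}(y),\quad\text{and so}\quad y\in W(L)u .
\end{equation}

Let $S$ be the set of primes that are not good for $L$. In this subsection and the next, we assume that, for each $\ell\in S$, we are given $v_\ell\in L_\ell^\vee$ and roots $\alpha_\ell,\beta_\ell\in L_\ell$ such that
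\begin{equation}\label{eq:star}
\ip{\alpha_\ell}{v_\ell}=\ip{\beta_\ell}{v_\ell}=1,\quad\text{and $v_\ell,\alpha_\ell,\beta_\ell$ are linearly independent.}
\end{equation}
For the parameters $u=v_\ell$, $y=v_\ell+\beta_\ell$ and $t=\ip{\alpha_\ell}{v_\ell+\beta_\ell}$, the equations \eqref{eq:r} and \eqref{eq:s} have the solution $(r,s)=(\alpha_\ell,-\alpha_\ell)$. At this solution both triples $(r,u,y)$ and $(s,u+r,y)$ are linearly independent, so the Jacobian matrix has rank $6$.

By the $\ell$-adic implicit function theorem, we can fix a positive integer $e$, all of whose prime factors lie in $S$, with the following property. Whenever $\ell\in S$ and
\begin{equation}\label{eq:cong}
u\equiv v_\ell,\quad y\equiv v_\ell+\beta_\ell \pmod{eL_\ell},
\end{equation}
and $t\equiv\ip{\alpha_\ell}{v_\ell+\beta_\ell}\bmod e\Z_\ell$, the equations have a solution $r_\ell,s_\ell\in L_\ell$ for which $s_\ell$, $u+r_\ell$, $y$ are linearly independent. Because of this independence, \eqref{eq:s} remains solvable in $L_\ell$ for every $r$ close enough to $r_\ell$. If $S$ is empty, we put $e=1$.

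\begin{lemma}\label{lem:key}
Let $u,y\in L^\vee$ be primitive vectors of the same norm $n$ that span a negative definite plane. Suppose that $y-u\in L$ and that \eqref{eq:cong} holds for all $\ell\in S$. Let $m>0$ generate the group $\ip{u^\perp}{y}\subset\Z$. If $|n|\ge\max(3em,16)$, then $y\in W(L)u$.
\end{lemma}

\begin{proof}
We first choose $t$. Take $x\in L$ with $x\equiv\alpha_\ell\bmod eL_\ell$ for $\ell\in S$. Then $\ip xu\equiv1\bmod e$. Since $u$ is primitive, we can change $x$ by an element of $eL$ so that $\ip xu=1$. As $x$ varies by elements of $e\,u^\perp$, the number $t=\ip xy$ runs through a residue class modulo $em$, and it satisfies the congruence required above. At least three of these values satisfy
\begin{equation}\label{eq:small}
|\ip uy+t|\le|n|/2 .
\end{equation}
The norm of the projection of $x$ to the plane spanned by $u$ and $y$ is a polynomial of degree $2$ in $t$. Hence we can fix $x$ and $t$ so that \eqref{eq:small} holds and this norm is not $-2$.

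Next we find $r$. Let $T$ be the finite set of primes outside $S$ that divide $\disc L$ or the numerator of $n^2-(\ip uy+t)^2$. For $\ell\in S$, we have the solution $r_\ell$ of \eqref{eq:r} given by the choice of $e$. For $\ell\notin S$, Lemma~\ref{lem:local} gives a solution $r_\ell$, together with $z_\ell\in L_\ell$ orthogonal to $u$ and $y$ such that $\ip{z_\ell}{r_\ell}$ is a unit. By Proposition~\ref{prop:strong}, there exists a solution $r\in L$ of \eqref{eq:r} that is close to $r_\ell$ for $\ell\in S\cup T$. Thus we may assume that \eqref{eq:s} is solvable in $L_\ell$ for $\ell\in S$, and that $\ip{z_\ell}r$ is a unit for $\ell\in T$.

Finally we find $s$. Put $a=u+r$. Then $a^2=n$ and $\ip ay=\ip uy+t$. By \eqref{eq:small}, the vectors $a$ and $y$ span a negative definite plane $V$. For $\ell\notin S$, the map
$$
L_\ell\to\Z_\ell^2,\qquad \xi\mapsto(\ip\xi a,\ip\xi y)
$$
is surjective. For $\ell\notin T$ this holds because $a,y\in L_\ell$ have a unit Gram determinant. For $\ell\in T$ it holds because $y$ is primitive and $z_\ell$ is mapped to $(\text{unit},0)$.

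The number $t'=1+n-\ip ay$ on the right of \eqref{eq:s} is an integer, since $y-a\in L$. Hence Lemma~\ref{lem:local} shows that \eqref{eq:s} is solvable in $L_\ell$ for $\ell\notin S$ as well. In particular, its two linear equations are solvable at all primes, and so they have a solution $\xi\in L$. By the Cauchy--Schwarz inequality in $V$,
$$
|\xi_V^2|\ \ge\ t'^2/|n|\ \ge\ (|n|/2-1)^2/|n|\ >\ 2 .
$$
Proposition~\ref{prop:strong} now gives a solution $s\in L$ of \eqref{eq:s}, and we conclude by \eqref{eq:three}.
\end{proof}

\subsection{Generators adapted to a hyperplane}
We put
$$
\Lambda=\{\,g\in\OG(L)\mid (g-1)L^\vee\subset eL\,\}.
$$
This is a normal subgroup of finite index in $\tO(L)$, and it is equal to $\tO(L)$ when $S$ is empty.

\begin{proposition}\label{prop:seq}
Let $u_j\in L^\vee$ be primitive vectors such that $u_j^2\to-\infty$ and $u_j\to v_\ell$ in $L_\ell^\vee$ for each $\ell\in S$. Then $W(L)\tO(u_j^\perp)$ contains $\Lambda$ for all large $j$.
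\end{proposition}

\begin{proof}
By Proposition~\ref{prop:strong}, there exists a root $\beta\in L$ with $\beta\equiv\beta_\ell\bmod eL_\ell$ for $\ell\in S$. Put $\tau=\sigma_\beta$. By Proposition~\ref{prop:dense}(1), there exists a point $\omega\in\Omega$ that has a dense $\Lambda$-orbit and lies in no proper rational subspace.

The arithmetic group $\Lambda$ is finitely generated. Let $g$ be a member of a finite set of generators. The open set
$$
\{\,x\in\Omega \mid |\ip x\omega|<1,\ |\ip x{g\omega}|<1\,\}
$$
is not empty, because some point of $\Omega$ is orthogonal to $\omega$ and $g\omega$. Hence it contains $\delta\omega$ for some $\delta\in\tau\Lambda$. The elements $\gamma=\delta^{-1}$ and $\gamma=\delta^{-1}g$ both satisfy
\begin{equation}\label{eq:gamma}
\gamma\in\tau\Lambda,\qquad |\ip{\omega}{\gamma\omega}|<1 .
\end{equation}
Thus $\Lambda$ lies in the group generated by a finite set $\Sigma$ of elements satisfying \eqref{eq:gamma}.

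We discard finitely many $j$ so that $u_j\equiv v_\ell\bmod eL_\ell$ for $\ell\in S$. Replacing $u_j$ by a $\Lambda$-translate affects neither this congruence nor the assertion to be proved. By Proposition~\ref{prop:dense}(2), we may therefore assume that $[u_j]\to\omega$. It is enough to show that, for each $\gamma\in\Sigma$ and all large $j$, the pair $u_j$, $y_j=\gamma u_j$ satisfies the hypotheses of Lemma~\ref{lem:key}.

We have $y_j-u_j\in L$ because $\gamma\in\tO(L)$. We also have $y_j\equiv\tau u_j\equiv v_\ell+\beta_\ell\bmod eL_\ell$ for $\ell\in S$. By \eqref{eq:gamma}, the pair spans a negative definite plane for large $j$.

It remains to see that the integers $m_j$ of Lemma~\ref{lem:key} satisfy $m_j/|u_j^2|\to0$. Extending $u_j$ to a basis of $L^\vee$, we see that $(u_j\wedge y_j)/m_j$ is a primitive vector of $\bigwedge^2L^\vee$. On the other hand,
$$
(u_j\wedge y_j)/|u_j^2|\ \to\ \omega\wedge\gamma\omega\ \ne\ 0 .
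$$
If $m_j/|u_j^2|$ did not tend to $0$, then the integral vectors $(u_j\wedge y_j)/m_j$ would have a bounded subsequence, and hence a constant one. The plane spanned by $\omega$ and $\gamma\omega$ would then be rational. This contradicts the choice of $\omega$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lattice}}
If all primes are good, then the assumption \eqref{eq:star} is vacuous. Proposition~\ref{prop:seq} then applies to every sequence of primitive vectors whose norms tend to $-\infty$, and the last assertion follows.

Suppose that the first assertion is false. Then there exist primitive vectors $u_j\in L^\vee$ such that $|u_j^2|$ and the index of $W(L)\tO(u_j^\perp)$ both tend to infinity. Passing to a subsequence, we may assume that, for every prime $\ell$, the $u_j$ converge to a vector $w_\ell\in L_\ell^\vee$. This vector is primitive.

We claim that there is an integer $d>0$ such that every $L_\ell$ has a root $\alpha_\ell$, not proportional to $w_\ell$, with $\ip{\alpha_\ell}{w_\ell}=d$. At a good prime any $d$ will do. Indeed, some copy of $U_\ell$ is orthogonal to $w_\ell$, and we argue as in the first paragraph of the proof of Lemma~\ref{lem:local}. At each of the finitely many other primes, the roots of $L_\ell$ not proportional to $w_\ell$ form a non-empty open subset of the quadric $x^2=-2$, because $L$ has a root. The function $\ip{\cdot}{w_\ell}$ is a submersion on this subset, so its values form a non-empty open subset of $\Z_\ell$. The claim follows from the Chinese remainder theorem.

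Near $\alpha_\ell$, the roots $x$ with $\ip x{w_\ell}=d$ form an $\ell$-adic manifold of dimension $\rank L-2\ge4$. Hence one of them, say $\beta_\ell$, lies outside the plane spanned by $\alpha_\ell$ and $w_\ell$.

The sublattice $L'=\{x\in L\mid\ip x{u_j}\in d\Z\}$ is independent of $j$ for large $j$. The vectors $u_j/d$ are primitive in $L'^\vee$, and they converge to $v_\ell=w_\ell/d$. The roots $\alpha_\ell$ and $\beta_\ell$ lie in $L'_\ell$ and satisfy \eqref{eq:star}. By Proposition~\ref{prop:seq} applied to $L'$, the groups $W(L')\tO(L'\cap u_j^\perp)$ contain a fixed subgroup of finite index in $\tO(L')$ for all large $j$. These groups are contained in $W(L)\tO(u_j^\perp)$, and $\tO(L')$ has finite index in $\tO(L)$. This is a contradiction. \qed

\subsection{Repeated hyperplane sections}

\begin{corollary}\label{cor:descent}
In each of the following cases, $L$ has a primitive hyperbolic sublattice $M$ such that $M^\perp$ has no roots and the stated properties hold.
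\begin{itemize}
\item[(1)] If $L$ has a root, then $\rank M=5$ and $W(L)\tO(M)$ has finite index in $\tO(L)$.
\item[(2)] If $A_L$ is generated by $\lambda\ge1$ elements and $\rank L\ge\lambda+7$, then $\rank M=\lambda+6$, the group $A_M$ is generated by $\lambda$ elements, and $W(L)\tO(M)=\tO(L)$.
\end{itemize}
\end{corollary}

\begin{proof}
We construct a chain $L=M_0\supset M_1\supset\cdots$ with $M_{i+1}=u_i^\perp$. Here $u_i\in M_i^\vee$ is primitive, $u_i^2<-2$, and $|u_i^2|$ is so large that Theorem~\ref{thm:lattice} applies to $M_{i+1}\subset M_i$.

In case (1) we take every $u_i$ orthogonal to a fixed root of $L$. Then each $M_i$ has a root, and we can continue down to rank $5$.

In case (2) we require that $u_i$ be non-zero in $A_{M_i}/\ell A_{M_i}$ for each prime $\ell$ dividing $\disc M_i$. This is possible, because the primitive vectors in a primitive residue class have dense directions. By \eqref{eq:A}, each $A_{M_i}$ is generated by $\lambda$ elements. Hence all primes are good for $M_i$ as long as $\rank M_i\ge\lambda+7$.

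The assertions on the index follow from
$$
[\,W(L)\tO(M_i):W(L)\tO(M_{i+1})\,]\le[\,\tO(M_i):W(M_i)\tO(M_{i+1})\,].
$$
Let $r$ be a root of $L$ orthogonal to $M_{i+1}$. Its projection to $M_i^\vee$ is an integral multiple of $u_i$ and has norm $\ge-2$. Hence this projection is zero, and $r$ is orthogonal to $M_i$. By induction no such root exists.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:five}}\label{sec:proof}

Let $Y$ be a generization of $X$, given by $\mathcal X$. We fix a prime $\ell$ invertible in $k$, and identify $H=H^2(X,\Q_\ell(1))$ with $H^2(Y,\Q_\ell(1))$. The groups $W(S_X)$ and $\tO(S_Y)$ act on $H$, trivially on the orthogonal complements of $S_X$ and $S_Y$, respectively. For the standard facts on $K3$ surfaces used below, see~\cite{Hu}.

\begin{lemma}\label{lem:flop}
For $\varphi\in\Aut(Y)$, we have $\spe(\varphi)^*\in W(S_X)\,\varphi^*$ on $H$.
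\end{lemma}

\begin{proof}
After a finite base change, $\varphi$ is defined on the generic fiber of $\mathcal X$. The graphs of $\varphi^{\pm1}$ specialize to cycles on $X\times X$, and hence $\varphi^*$ preserves $S_X$. Let $h$ be a relatively ample class on $\mathcal X$. It follows that $\varphi^*h$ is orthogonal to no root of $S_X$.

We apply the existence and termination of flops, due to Liedtke and Matsumoto~\cite[Section~4]{LMat}. There is a finite sequence $\mathcal X\dashrightarrow\mathcal X^+$ of flops along smooth rational curves of the special fiber, ending in a smooth model on whose special fiber $\varphi^*h$ is nef. Each flop induces isomorphisms of the generic fibers and of the special fibers, and changes the identification of their cohomology by the reflection in the flopped curve.

Thus $\varphi^*h$ restricts on the special fiber of $\mathcal X^+$ to a nef class $w\varphi^*h$, where $w\in W(S_X)$ is the product of these reflections. This class is orthogonal to no root, so it is ample. By~\cite[Theorem~2]{MM}, the map $\varphi$ extends to an isomorphism $\mathcal X^+\to\mathcal X$. Its restriction to the special fiber is $\spe(\varphi)$, and therefore $\spe(\varphi)^*=w\varphi^*$.
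\end{proof}

\begin{proposition}\label{prop:image}
Let $g\in\Aut(X)$ and $\varepsilon=\pm1$ satisfy $\varepsilon g^*|_{S_X}\in W(S_X)\tO(S_Y)$. Then there exists $\varphi\in\Aut(Y)$ such that $\spe(\varphi)^*$ is equal to $g^*$ on $S_X$, and to $\varepsilon$ on the orthogonal complement of $S_X$ in $H$.
\end{proposition}

\begin{proof}
Write $\varepsilon g^*|_{S_X}=w\gamma$ with $w\in W(S_X)$ and $\gamma\in\tO(S_Y)$. By the Lefschetz principle, we may regard $Y$ as a complex surface. Then $\varepsilon\gamma$ is a Hodge isometry of $H^2(Y,\Z)$ that preserves the positive cone. By the Torelli theorem, the coset $W(S_Y)\,\varepsilon\gamma$ contains $\varphi^*$ for some $\varphi\in\Aut(Y)$.

By Lemma~\ref{lem:flop}, we have $\spe(\varphi)^*\in W(S_X)\,\varepsilon\gamma$. Hence $\spe(\varphi)^*$ acts by $\varepsilon$ on the complement of $S_X$, and on $S_X$ it differs from $g^*$ by an element of $W(S_X)$. This element preserves the ample cone, so it is trivial.
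\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The kernel $F$ of $\Aut(X)\to\OG(S_X)$ is finite. By Proposition~\ref{prop:image}, the index of the image of $\spe$ is at most
$$
|F|\cdot[\,\OG(S_X):W(S_X)\tO(S_Y)\,].
$$
Hence (1) follows from Theorem~\ref{thm:lattice}.

In the situation of (2), the group $A_{S_X}$ is generated by $22-\rho(X)\le\rho(X)-7$ elements, so all primes are good. Hence $W(S_X)\tO(S_Y)=\tO(S_X)$ when $|\disc S_Y|$ is large. If $g$ multiplies the $2$-form by $\varepsilon=\pm1$, then $g^*$ acts by $\varepsilon$ on the transcendental lattice and on $A_{S_X}$. Proposition~\ref{prop:image} gives $\varphi$ with $\spe(\varphi)^*=g^*$ on $H$, and thus $\spe(\varphi)=g$.

In the situation of (3), the group $W(S_X)$ is trivial. By Lemma~\ref{lem:flop}, the image of $\spe$ preserves $S_Y$. On the other hand, $\Aut(X)$ maps onto a subgroup of finite index in $\OG(S_X)$; see~\cite{LMau} for positive characteristic. By the Borel density theorem, no subgroup of finite index in $\OG(S_X)$ preserves a non-zero proper subspace. Hence the image of $\spe$ has infinite index.
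\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:five}]
Let $M\subset S_X$ be given by Corollary~\ref{cor:descent}, with $\lambda=22-\rho(X)$ in case (2). Since $M^\perp$ has no roots, some vector of $M$ in the positive cone is orthogonal to no root. Replacing $M$ by a $W(S_X)$-translate does not change the group $W(S_X)\tO(M)$. Hence we may assume that $M$ contains an ample class.

A very general formal arc in the deformation space of $(X,M)$ gives a smooth projective family over $\C[[t]]$ whose geometric generic fiber $Y$ satisfies $S_Y=M$. We conclude by Proposition~\ref{prop:image}, as in the preceding proof.
\end{proof}

\section{The supersingular $K3$ surface with Artin invariant $1$}\label{sec:super}

In this section we prove Theorem~\ref{thm:super}. We put $N=S_X$, and use the following facts.

The group $A_N$ is $(\Z/p\Z)^2$, its discriminant form is anisotropic, and $\Aut(X)$ acts faithfully on $N$ (Ogus~\cite{Ogus}). Let $\chi\colon\Aut(X)\to k^\times$ be the character of the action on the regular $2$-forms. Its values are $(p+1)$-th roots of unity, and if $\chi(g)=\pm1$, then $g^*$ acts on $A_N$ by $\chi(g)$ (Nygaard~\cite{Ny}, Jang~\cite{Ja}). For $p\ge5$, the image of $\chi$ has order exactly $p+1$~\cite{Ja}.

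If $\rho(Y)=20$, then $\Aut(Y)$ acts on the $2$-forms of $Y$ through a group of order at most $6$, and $\chi\circ\spe$ is the reduction of this action. Hence $\spe$ is not surjective for $p\ge7$. From now on, we assume that $p=3$ or $p=5$.

\subsection{A sublattice of rank $20$}
We apply Corollary~\ref{cor:descent}(2) with $\lambda=2$. We obtain $M\subset N$ of rank $8$ such that $W(N)\tO(M)=\tO(N)$. As in Section~\ref{sec:proof}, we may assume that $M$ contains an ample class.

Let $P=M^\perp$, which is negative definite of rank $14$. For $\ell\ne p$, the $\ell$-parts of $A_P$ and $A_M$ are isomorphic, so $P_\ell$ contains $U_\ell^{\oplus2}$. Let $u_0,u_1$ be the first two vectors in the construction of $M$. Their classes in the $p$-parts of the discriminant groups are non-zero, and hence anisotropic. Therefore $pu_0$ and $pu_1$ span an orthogonal summand $\Pi$ of $N_p$ contained in $P_p$. It is the anisotropic unimodular $\Z_p$-lattice of rank $2$ with the form multiplied by $p$.

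Let $B_0$ be the negative definite root lattice $A_1\oplus A_1$ if $p=3$, and $A_2$ if $p=5$. Put $B=B_0(7^\nu p)$ with $\nu$ large. Since $B_0$ is anisotropic modulo $p$, we have $B_p\cong\Pi$. For $\ell\ne p$, the lattice $B_\ell$ embeds primitively into $U_\ell^{\oplus2}\subset P_\ell$.

By Proposition~\ref{prop:JK} with $S=\{2,3,5,7\}$, we obtain an embedding $B\subset P$. It is primitive at the primes in $S$ by the congruences, and at the other primes because $B$ is unimodular there. Moreover $B_p\subset\Pi+pN_p\subset pN_p^\vee$. Hence $B_p$ is an orthogonal summand of $N_p$ with unimodular complement.

Let $M'$ be the orthogonal complement of $B$ in $N$. It has rank $20$ and contains $M$. Its discriminant group is the prime-to-$p$ part of $A_B$, that is, $A_{M'}\cong A_{B_0}\oplus(\Z/7^\nu\Z)^2$.

\subsection{The lift}
The intersection form on $M'$ is non-degenerate modulo $p$. Hence the Chern class map $M'\otimes k\to H^1(X,\Omega^1_X)$ is injective, and the deformation space of $(X,M')$ is smooth over the ring of Witt vectors~\cite[Section~2]{Ogus}. Since $M'$ contains an ample class, we obtain a smooth projective lift of $X$ to which $M'$ extends. Its geometric generic fiber $Y$ has Picard number at most $20$, and $M'$ is primitive in $N$. Thus $Y$ is a generization with $S_Y=M'$.

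Since $M\subset S_Y$, we have $W(N)\tO(S_Y)=\tO(N)$. By Proposition~\ref{prop:image} and the facts recalled above, the image of $\spe$ contains $\Aut^\pm(X)$.

We regard $Y$ as a complex surface. Its transcendental lattice $T$ is positive definite of rank $2$, and $A_T\cong A_{M'}$. Hence $T=T_0(7^\nu)$, where $T_0$ is even of discriminant $4$ if $p=3$, and of discriminant $3$ if $p=5$. This forces $T_0\cong B_0(-1)$. Therefore $T$ has a rotation of order $p+1$. It is a Hodge isometry, and it multiplies the $2$-form by a primitive $(p+1)$-th root of unity $\zeta$.

By Nikulin~\cite[Theorem~1.14.2]{Ni}, every isometry of the discriminant form of $M'$ comes from $\OG(M')$. Hence the rotation extends to a Hodge isometry of $H^2(Y,\Z)$. By the Torelli theorem, there exists $\varphi\in\Aut(Y)$ that multiplies the $2$-form by $\zeta$ or $-\zeta$.

Consequently $\chi(\spe(\varphi))$ and $-1$ generate the group of $(p+1)$-th roots of unity in $k$. Thus $\spe(\varphi)$ and $\Aut^\pm(X)$ generate $\Aut(X)$, and $\spe$ is surjective. \qed

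\end{document}
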